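\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm0}{Theorem}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\QQ}{\mathbb Q}\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\A}{\mathbb A}\newcommand{\VV}{\mathbb V}
\newcommand{\WW}{\mathbb W}\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}\newcommand{\cH}{\mathcal H}
\newcommand{\fX}{\mathfrak X}\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}\newcommand{\bI}{\mathbf I}
\newcommand{\coh}{\mathbf H}\newcommand{\icoh}{\mathbf{IH}}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SO}{SO}
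\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Hom}{Hom}

\title[Traces on orthogonal Shimura varieties]{A short proof of the
stabilization of the Frobenius--Hecke traces on the intersection cohomology
of orthogonal Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhu proved that the Frobenius--Hecke traces on the intersection cohomology of
an orthogonal Shimura variety are given by stable trace formulas, as
conjectured by Kottwitz. We give a short proof, starting as he does from the
theorem of Kisin--Shin--Zhu on cohomology with compact support. We do not
match the boundary terms on the two sides. We show that they are negligible
for very regular coefficients, and reach arbitrary coefficients by
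extrapolation. The identity is obtained at every good prime and for every
power of Frobenius.
\end{abstract}

\maketitle

\section*{Introduction}

The Langlands--Kottwitz method computes the zeta function of a Shimura variety
by comparing traces on its cohomology with stable trace formulas. When the
variety is not compact, both sides of the comparison acquire boundary terms.
Zhu \cite{Zhu} treated the orthogonal Shimura varieties by computing all of
these terms and matching them. Here we prove his theorem by an argument that
needs only their size and their general shape.

\subsection*{The conjectures}
Let $V$ be a quadratic space over $\QQ$ of signature $(n,2)$ and Witt index
$2$, with $n\geq3$. Let $G=\SO(V)$, and let $X$ be the associated Shimura
variety over $\QQ$ at a neat level $K$. Fix a prime $\ell$ and an irreducible
algebraic representation $\VV$ of $G$ over $\overline\QQ_\ell\cong\CC$. We
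write $\coh_c^*(\VV)$ for the compact support cohomology of $X$ with
coefficients in $\VV$, and $\icoh^*(\VV)$ for the intersection cohomology of
the Baily--Borel compactification $\overline X$. Fix a $K$-bi-invariant
$f\in C_c^\infty(G(\A_f))$. We call a prime $p\neq\ell$ \emph{good} if
$K=K^pK_p$ with $K_p$ hyperspecial, and $f=f^p1_{K_p}$. Almost all primes are
good.

Let $\Frob_p$ be a geometric Frobenius at a good prime, and let $a\geq1$.
Kottwitz \cite[\S\S7, 10]{Ko90} attached to $(f,\VV,p,a)$ a function $f^H$ on
$H(\A)$ for each elliptic endoscopic group $H$ of $G$, and conjectured that
\begin{align}
\Tr(\Frob_p^a\times f\mid\coh_c^*(\VV))&=\sum_H\iota(G,H)\,ST^H_e(f^H),
\tag{1}\label{eq:c}\\
\Tr(\Frob_p^a\times f\mid\icoh^*(\VV))&=\sum_H\iota(G,H)\,ST^H(f^H).
\tag{2}\label{eq:main}
\end{align}
Here $ST^H$ is Kottwitz's form of the geometric side of the stable trace
formula, and $ST^H_e$ is its elliptic part. We recall them in \S\ref{p:defs}
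and \S\ref{p:test}. For large $a$, the identity \eqref{eq:c} is a theorem of
Kisin--Shin--Zhu \cite{KSZ}.

\subsection*{The main result}

\begin{thm0}[\S\ref{p:spread}, Corollary \ref{cor:main}]\label{thm:main}
The Galois action on $\icoh^*(\VV)$ is unramified at almost all primes. The
identity \eqref{eq:main} holds for every good prime $p$, every choice of
$\Frob_p$, and every $a\geq1$.
\end{thm0}

The main theorem of \cite{Zhu} is this statement for $p$ outside an
unspecified finite set and for $a$ sufficiently large. Both proofs take
\eqref{eq:c} as given.

\subsection*{Some remarks}
Zhu follows the method by which Morel \cite{Mo10,Mo11} treated unitary and
Siegel Shimura varieties. He proves a fixed point formula for the boundary,
evaluates discrete series characters, determines the signs relating several
normalizations of real transfer factors, and stabilizes the terms one Levi
subgroup at a time. He then shows by a combinatorial argument that the
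remaining terms of \eqref{eq:main} cancel. None of these steps is needed
below, and we use no result of \cite{Zhu}. In exchange, we do not obtain his
identities for the individual Levi subgroups.

Apart from \eqref{eq:c} and the fundamental lemma, our main tools are Pink's
description of direct images at the boundary \cite{Pink} and Arthur's formula
for $L^2$-Lefschetz numbers \cite{Ar}. We use neither the stabilization of
Arthur's formula nor any classification of automorphic representations.

\subsection*{Reduction to very regular coefficients}
Let $\Lambda$ be the infinitesimal character of $\VV$, and for an integer
$t\geq0$ let $\VV_t$ be the representation with infinitesimal character
$(2t+1)\Lambda$. Subtracting \eqref{eq:c} from \eqref{eq:main} leaves on each
side a finite sum of character values of Levi subgroups. As functions of $t$,
these sums satisfy linear recurrences. It is therefore enough to prove
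\eqref{eq:main} for $\VV_t$ with $t$ large.

\subsection*{The case of very regular coefficients}
There are three ingredients.

\smallskip\noindent
(i) \emph{Averaging over real forms.} A count in Galois cohomology shows that
$ST^H$ is, up to a constant, the sum of Arthur's formulas for the pure inner
forms of $H$ that are trivial at all finite places. So it is a combination of
characters of unitary representations.

\smallskip\noindent
(ii) \emph{An auxiliary Hecke operator.} At a second prime $q$ we insert
spherical functions $\psi_b$, $b\in\ZZ$, with $\psi_0$ the unit, and we let
$a=a_1+Nb$. As $b\to\infty$, the boundary terms on both sides are
$O(r_t^b)$, where $r_t\to0$ as $t\to\infty$.

\smallskip\noindent
(iii) \emph{Separation of exponentials.} The difference of the two sides of
\eqref{eq:main} is a combination of sequences $\beta^b$. By (i) and Poincar\'e
duality, $|\beta|$ is bounded below independently of $t$. By (ii), the
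difference vanishes for all $b$ once $t$ is large. We then set $b=0$.

\smallskip
The closest earlier argument is that of Kret--Shin \cite[\S4]{KS}, who isolate
the leading term of the trace formula for Igusa varieties. They bound elliptic
sums by induction on Levi subgroups through Arthur's formula, and use a regular
test function at an auxiliary prime, an idea they take from Laumon \cite{La}.
Our \S\ref{s:ind} is an induction of the same kind. Reading off the
intersection complex from Frobenius weights, as in \S\ref{s:bd}, goes back to
Looijenga--Rapoport \cite{LR} and Morel \cite{Mo08}. The spectral nature of
$ST^H$ is known from unpublished work of Kottwitz (see \cite[\S5.4]{Mo10}) and
from Peng \cite{Pe}. Our direct proof of it uses the familiar device of taking
all pure inner forms together \cite{Vo}. The extrapolation in $t$ is an
elementary form of coherent continuation.

\subsection*{Leitfaden}
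In \S\ref{s:sh} we fix notation and recall Pink's theorem. In \S\ref{s:bd} we
study the boundary terms in the cohomology. In \S\ref{s:st} we prove (i). In
\S\ref{s:ind} we deduce two properties of elliptic sums. In \S\ref{s:stab} we
prove Theorem \ref{thm:main}.

\subsection*{Conventions and notations}
\begin{itemize}
\item We write $\Gamma=\Gal(\overline\QQ/\QQ)$. The cohomology of a variety is
taken over $\overline\QQ$. For a graded module, both the trace and the class
$[\,\cdot\,]$ in the Grothendieck group are alternating sums.
\item For a reductive group $M$ over $\QQ$, we denote by $A_M$ its split
component, by $\fa_M$ the Lie algebra of $A_M(\RR)$, and by $X_M$ the symmetric
space of $M(\RR)/A_M(\RR)^0$. We call $M$ \emph{cuspidal} if $(M/A_M)_\RR$ has
a compact maximal torus.
\item Hyperspecial subgroups have volume $1$. We identify a spherical function
with its Satake transform. The normalized constant term of a function $F$
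along $M$ is $F_M$. For spherical $F$ it is given by the same Laurent
polynomial as $F$.
\item An \emph{exponential polynomial} on $\ZZ$, or on $\{j\in\ZZ\mid j\geq
j_0\}$, is a finite sum $\sum_\beta P_\beta(j)\beta^j$ with distinct
$\beta\in\CC^\times$ and non-zero polynomials $P_\beta$. We call the $\beta$
its \emph{roots}. If it is $O(r^j)$ as $j\to+\infty$, then all its roots
satisfy $|\beta|\leq r$, as one sees from the poles of its generating series.
In particular, it is identically zero if it vanishes for large $j$.
\item Constants implied by $O(\cdot)$ may depend on $t$. The named constants
$C,C_1,N,R,\epsilon$ do not.
\end{itemize}

\section{The orthogonal Shimura varieties}\label{s:sh}

\subsection{}\label{p:groups}
Let $m$ be the absolute rank of $G$. Fix an isotropic line $V_1$ inside a
totally isotropic plane $V_2\subset V$. Let $P_1$ be the stabilizer of $V_2$,
let $P_2$ be that of $V_1$, and let $P_{12}=P_1\cap P_2$. Denote the
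nilradicals of their Lie algebras by $\fn_1,\fn_2,\fn_{12}$. With
$W_i=V_i^\perp/V_i$, their Levi components are
\[
M_1=\GL_2\times\SO(W_2),\quad M_2=\GL_1\times\SO(W_1),\quad
M_{12}=\GL_1^2\times\SO(W_2).
\]
We use a Borel pair of $G_\CC$ adapted to these subgroups, with the usual
coordinates $\epsilon_1,\dots,\epsilon_m$, Weyl group $\Omega$, and half sum of
positive roots $\rho$. Then $\mu=\epsilon_1^\vee$ is the cocharacter of
$\GL(V_1)$.

Let $\Lambda-\rho$ be the highest weight of $\VV$. For $t\in\ZZ_{\geq0}$ put
$\Lambda_t=(2t+1)\Lambda$, and let $\VV_t$ be the irreducible representation
of highest weight $\Lambda_t-\rho$. For $M$ as above, let $\Omega^M$ be the set
of $w\in\Omega$ such that $w\Lambda$ is $M$-dominant. For $w\in\Omega^M$, let
$\WW^M_{w,t}$ be the irreducible representation of $M$ of highest weight
$w\Lambda_t-\rho$.

\begin{lem}\label{lem:weyl}
Let $\lambda,\lambda'$ be dominant weights of a complex reductive group $M$,
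and let $\gamma\in M$. The trace of $\gamma$ on the irreducible representation
of highest weight $\lambda+t\lambda'$ is an exponential polynomial on $t\geq0$.
\end{lem}

\begin{proof}
We may assume that $\gamma$ lies in the maximal torus. Apply the Weyl character
formula at $\gamma\exp(s\rho_M^\vee)$, and let $s\to0$ by l'H\^opital's rule.
The denominator does not involve $t$, and every derivative of the numerator at
$s=0$ is an exponential polynomial in $t$.
\end{proof}

\subsection{}\label{p:psi}
From now on we fix a good prime $p$. We also fix a good prime $q\neq p$ which
splits in each of the finitely many quadratic fields that are unramified at
all good primes. Then $G$ is split over $\QQ_q$. For $b\in\ZZ$, define a
spherical function on $G(\QQ_q)$ by
\begin{equation}\label{eq:psi}
\psi_b=\frac1{2^mm!}\sum_{\sigma\in\{\pm1\}^m\rtimes\mathfrak S_m}
\sigma(X_1X_2^2\cdots X_m^m)^b.
\end{equation}
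Thus $\psi_0=1_{K_q}$. We write $f\psi_b$ for $f^q\psi_b$.

\subsection{}\label{p:spread}
We have $\overline X=X\sqcup Y\sqcup Z$, where $Y$ is the union of the modular
curves attached to $P_1$, and $Z$ is the finite set of cusps attached to $P_2$.
Let $j:X\to\overline X$ be the inclusion, and let $\cV$ be the lisse sheaf
attached to $\VV$. After inverting finitely many primes, these varieties spread
out, and $\cV$ extends to a lisse sheaf which is pure of weight $0$
\cite[Prop.~5.6.2]{Pink}. By the generic base change theorem
\cite[Th.~finitude, 1.9]{SGA}, the direct images that we shall consider commute
with reduction modulo almost all primes, and $\icoh^*(\VV)$ is unramified at
almost all primes.

\subsection{}\label{p:I}
Let $M\in\{M_1,M_2,M_{12}\}$, with parabolic subgroup $P$, and put
$M(\QQ)^+=M(\QQ)\cap G(\RR)^0$. For a neat level $U\subset M(\A_f)$, set
\[
\fX^M_U=M(\QQ)^+\backslash X_M\times M(\A_f)/U .
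\]
Put $\varpi_M=\epsilon_1^\vee+\epsilon_2^\vee$ if $M=M_1$, and $\varpi_M=2\mu$
otherwise. Then $\langle\rho,\varpi_M\rangle$ is $n-1$ in the first case and
$n$ in the second. For an irreducible algebraic representation $\WW$ of $M$,
define $\wt(\WW)$ by requiring that $\varpi_M(z)$ act as $z^{-\wt(\WW)}$. The
cohomology of $\fX^M_U$ with coefficients in $\WW$ carries the following
action of $\Gamma$.
\begin{itemize}
\item If $M=M_1$, then $\fX^M_U$ is a finite union of modular curves, since
$W_2$ is definite, and we use its canonical model. Let $\coh^*_?$ mean
$\coh_c^*$. If $U$ is hyperspecial at $p$, the eigenvalues of $\Frob_p$ on
$\coh_?^*$ have absolute value at most $p^{1+\wt(\WW)/2}$, by Deligne's bounds.
\item Otherwise, let $\coh^*_?$ mean $\coh^*$. The action is by class field
theory through the central cocharacter $\mu$. Namely, if $v\neq\ell$ and
$\mu(\ZZ_v^\times)\subset U$, then $\Frob_v$ acts as the translation by
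$\mu(v)^{\pm1}\in M(\QQ_v)$, the sign being such that its eigenvalues have
absolute value $v^{\wt(\WW)/2}$.
\end{itemize}
Using unnormalized induction, define
\[
\bI_M(\WW)=\Big[\Big(\Ind_{P(\A_f)}^{G(\A_f)}\varinjlim_U
\coh^*_?(\fX^M_U,\WW)\Big)^K\Big]
\]
in the Grothendieck group of Galois--Hecke modules of level $K$. We extend
$\bI_M$ linearly to virtual representations.

\begin{thm}[Pink]\label{thm:pink}
For each $i$ we have
\begin{align*}
[\coh_c^*(Y,R^ij_*\cV)]&=\bI_{M_1}\big(\coh^i(\fn_1,\VV)\big),\\
[\coh^*(Y,R^ij_*\cV)]-[\coh_c^*(Y,R^ij_*\cV)]
&=\bI_{M_{12}}\big(\coh^*(\fn_{12}/\fn_1,\coh^i(\fn_1,\VV))\big),\\
[\coh^*(Z,Rj_*\cV)]&=\bI_{M_2}\big(\coh^*(\fn_2,\VV)\big).
\end{align*}
\end{thm}

\begin{proof}
By \cite[Thms.~4.2.1, 5.3.1, \S4.8]{Pink}, the restriction of $Rj_*\cV$ to a
stratum attached to $P$ is the automorphic complex associated to
$R\Gamma(\Delta,R\Gamma(\fn_P,\VV))$, compatibly with Hecke operators. Here
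$\Delta$ is the neat arithmetic subgroup of $M(\QQ)$, determined by the level,
that acts trivially on the boundary component. Group the strata according to
the double cosets $P(\A_f)gK$, and let $U$ be the image of
$gKg^{-1}\cap P(\A_f)$ in $M(\A_f)$. For $P_1$, the strata of a double coset
form $\fX^{M_1}_U$, and $\Delta$ is trivial. For $P_2$, their points are the
connected components of $\fX^{M_2}_U$, and the groups $\Delta$ are the
fundamental groups of these components. Summing over $g$ gives the first and
the third formulas. The second follows in the same way from Pink's theorem for
the cusps of the modular curves $\fX^{M_1}_U$.
\end{proof}

\section{The boundary terms in the cohomology}\label{s:bd}

\begin{prop}\label{prop:bd}
There are integers $d_{M,w}$ such that for all $t\geq0$ we have
\[
[\icoh^*(\VV_t)]-[\coh_c^*(\VV_t)]=\sum_{M\in\{M_1,M_2,M_{12}\}}\
\sum_{\substack{w\in\Omega^M\\ \langle w\Lambda,\varpi_M\rangle>0}}
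d_{M,w}\,\bI_M(\WW^M_{w,t}).
\]
\end{prop}

\begin{proof}
Let $\cV$ now be attached to $\VV_t$. Factor $j$ as $j_2j_1$ through $X\cup Y$.
Deligne's formula \cite[2.1.11]{BBD} reads
\[
\IC=\tau_{\leq n-1}Rj_{2*}\cK,\qquad \cK=\tau_{\leq n-2}Rj_{1*}\cV.
\]
The left hand side of the proposition is
$[\coh_c^*(Y,\IC)]+[\coh^*(Z,\IC)]$. By Kostant's theorem \cite{Kos},
$\coh^i(\fn_P,\VV_t)$ is the sum of the $\WW^M_{w,t}$ over the $w\in\Omega^M$
of length $i$.

Hence $[\coh_c^*(Y,\IC)]$ is the alternating sum of the
$\bI_{M_1}(\WW^{M_1}_{w,t})$ over the $w$ of length at most $n-2$. The roots in
$\fn_1$ are $\epsilon_1+\epsilon_2$ and $n-2$ pairs of roots with sum
$\epsilon_1+\epsilon_2$. If $w\Lambda$ has negative inner product with
$\epsilon_1+\epsilon_2$, then it does so with a member of each pair, and $w$
has length at least $n-1$. So the $w$ that occur satisfy
$\langle w\Lambda,\varpi_{M_1}\rangle>0$.

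Next, the triangle $\cK\to Rj_{1*}\cV\to\tau_{\geq n-1}Rj_{1*}\cV$ gives
\[
[\coh^*(Z,Rj_{2*}\cK)]=[\coh^*(Z,Rj_*\cV)]-\sum_{i\geq n-1}(-1)^i
\big([\coh^*(Y,R^ij_*\cV)]-[\coh_c^*(Y,R^ij_*\cV)]\big).
\]
By the theorems of Pink and Kostant, this is a combination of the
$\bI_M(\WW^M_{w,t})$ for $M\in\{M_2,M_{12}\}$, with coefficients independent of
$t$. Each such term is pure of weight
\[
\wt(\WW^M_{w,t})=n-(2t+1)\langle w\Lambda,\varpi_M\rangle .
\]
Modulo a sufficiently large prime, $\IC$ is pure of weight $0$ by Gabber's
theorem \cite[5.3.2]{BBD}. For $i<n$, the group $\coh^i(Z,Rj_{2*}\cK)$ equals
$\coh^i(Z,\IC)$, and so has weights $\leq i<n$. For $i\geq n$, it equals
$\coh^{i+1}_Z(\overline X,\IC)$, and so has weights $\geq i+1>n$. Therefore
$[\coh^*(Z,\IC)]$ is obtained by keeping the terms of weight $<n$, that is,
those with $\langle w\Lambda,\varpi_M\rangle>0$.
\end{proof}

Let $\partial_t(a,f)$ denote the trace of $\Frob_p^a\times f$ on
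$[\icoh^*(\VV_t)]-[\coh_c^*(\VV_t)]$.

\begin{prop}\label{prop:geom}
The following statements hold.
\begin{enumerate}
\item For each sufficiently large $a$, the function
$t\mapsto\partial_t(a,f)$ is an exponential polynomial on $t\geq0$.
\item There is $C\geq1$ such that for each $t$ we have
$\partial_t(a,f\psi_b)=O\big(p^{(n-t)a}C^{(t+1)b}\big)$ for $a,b\geq0$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider one term of Proposition \ref{prop:bd}, and write $\WW_t=\WW^M_{w,t}$.
By the character formula for induced representations, its trace is that of
$\Frob_p^a\times\delta_P^{-1/2}(f\psi_b)_M$ on $\coh^*_?(\fX^M_U,\WW_t)$. Here
$U$ is a fixed neat level, hyperspecial at $p$ and $q$.

The Hecke operators act on the singular chains of
$\overline X_M\times M(\A_f)/U$, where $\overline X_M$ is the Borel--Serre
bordification. For $M=M_1$ we take chains relative to the boundary. A
triangulation shows that this complex is homotopy equivalent to a bounded
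complex $\mathcal C$ of finite free $\CC[M(\QQ)^+]$-modules. The complex
$\Hom_{M(\QQ)^+}(\mathcal C,\WW)$ computes $\coh_?^*(\fX^M_U,\WW)$. So each
Hecke operator is induced by matrices over $\CC[M(\QQ)]$ that do not depend on
$\WW$.

(1) It follows that the trace of a Hecke operator is a finite sum
$\sum_ic_i\Tr(\gamma_i\mid\WW)$, with $c_i$ and $\gamma_i$ independent of
$\WW$. For $M\neq M_1$ this covers our operator, since $\Frob_p$ acts as a
Hecke operator. For $M=M_1$ we reduce the modular curves modulo $p$ and apply
Deligne's conjecture \cite[Thm.~2.3.2]{Va}. It says that the trace is the sum
of the naive local terms as soon as $a$ exceeds a bound depending only on the
correspondence, and not on the sheaf. This is again a sum of the same form, now
with $\gamma_i\in M(\QQ_\ell)$. In all cases Lemma \ref{lem:weyl} applies.

(2) Give $\WW_t$ a norm invariant under a fixed maximal compact subgroup of
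$M(\CC)$. By the Cartan decomposition, a given $\gamma\in M(\QQ)$ acts with
norm at most $c^{t+1}$, for some $c$ independent of $t$. Hence the eigenvalues
of a given Hecke operator obey a bound of this kind. The Satake coordinates
$X_i^{\pm1}$ at $q$ are integral over the spherical Hecke algebra of
$M(\QQ_q)$, so their values on the eigensystems obey such a bound too.
Therefore the eigenvalues of $\delta_P^{-1/2}(\psi_b)_M$ have absolute value at
most $C^{(t+1)b}$. Finally, $\langle w\Lambda,\varpi_M\rangle$ is a positive
integer, so $\wt(\WW_t)\leq n-2t-1$. By \S\ref{p:I}, the eigenvalues of
$\Frob_p$ have absolute value at most $p^{n-t}$. We conclude by decomposing
into generalized eigenspaces.
\end{proof}

\section{The geometric side of the stable trace formula}\label{s:st}

\subsection{}\label{p:defs}
We say that a group $L$ over $\QQ$ is \emph{of standard type} if it is a
product of groups $\GL_{n_1},\dots,\GL_{n_r}$ with $n_i\leq2$, and of
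quasi-split special orthogonal groups that have compact maximal tori over
$\RR$. Cuspidal Levi subgroups of $L$ are again of standard type. Let
$\det=(\det_i):L\to\mathbb G_m^r$ be given by the determinants of the linear
factors. For $\gamma\in L(\RR)$, define
\[
x(\gamma)=(x_i)\in\fa_L=\RR^r,\qquad x_i=n_i^{-1}\log|{\det}_i\gamma| .
\]

Let $F\in C_c^\infty(L(\A_f))$, and let $\Phi$ be a function on the
$\RR$-elliptic semi-simple stable conjugacy classes in $L(\QQ)$. Define the
\emph{elliptic sum}
\[
E^L(F,\Phi)=\tau(L)k(L)\sum_\gamma\bar\iota^L(\gamma)^{-1}\,
\bar v(L_\gamma^0)^{-1}\,SO_\gamma(F)\,\Phi(\gamma).
\]
The sum runs over those classes, and $SO_\gamma(F)=0$ for all but finitely many
of them. The constants are as follows.
\begin{itemize}
\item $\tau$ is the Tamagawa number, and
$\bar\iota^L(\gamma)=|\pi_0(L_\gamma)(\QQ)|$.
\item $k(L)$ is the order of the image of
$\coh^1(\RR,T^{\mathrm{sc}})\to\coh^1(\RR,T)$, for an elliptic maximal torus
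$T\subset L_\RR$.
\item $\bar v(J)=e(\bar J)\vol(\bar J(\RR)/A_L(\RR)^0)$, where $e$ is the
Kottwitz sign and $\bar J$ is the inner form of $J_\RR$ that is compact modulo
its center. The measures on $J(\RR)$ and $J(\A_f)$ multiply to the Tamagawa
measure.
\end{itemize}

Let $\xi$ be an irreducible algebraic representation of $L_\CC$. Let
$\Theta_\xi$ be the sum of the characters in the discrete series packet that
has the infinitesimal and central characters of $\xi$. Put
$\varepsilon(L)=(-1)^{\dim X_L/2}$. For a cuspidal Levi subgroup $M$, let
$\Phi^L_M(\cdot,\xi)$ be the continuous extension of
$\varepsilon(L)|D^L_M|^{1/2}\Theta_\xi$ to an elliptic maximal torus of
$M(\RR)$; see \cite[\S4]{Ar}. Then $\Phi^L_L(\cdot,\xi)=\Tr\xi$. Define
\begin{equation}\label{eq:S}
S^L(F,\xi)=\sum_M(-1)^{\dim A_M/A_L}(n^L_M)^{-1}
E^M\big(F_M,\Phi^L_M(\cdot,\xi)\big).
\end{equation}
Here $M$ runs over the cuspidal Levi subgroups up to conjugacy, and $n^L_M$ is
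the index of $M(\QQ)$ in its normalizer in $L(\QQ)$.

Suppose that $A_L=1$. Let $f_\xi$ be the average of pseudo-coefficients over
the packet of the contragredient of $\xi$. Kottwitz's definition, as recorded
in \cite[\S5.4]{Mo10} and \cite[\S8.3]{Zhu}, reads
\begin{equation}\label{eq:ST}
ST^L(Ff_\xi)=\frac{\varepsilon(L)}{k(L)}\,S^L(F,\xi),\qquad
ST^L_e(Ff_\xi)=\frac{\varepsilon(L)}{k(L)}\,E^L(F,\Tr\xi).
\end{equation}
The second expression is the usual stable elliptic sum, by
\cite[Lem.~3.1]{Ko92}.

\subsection{}\label{p:arthur}
We recall Arthur's formula. For any cuspidal group $M$, put
\[
T^M(F,\Phi)=\sum_\gamma\iota^M(\gamma)^{-1}\chi(M_\gamma^0)\,O_\gamma(F)\,
\Phi(\gamma),\qquad
\chi(J)=\frac{\tau(J)\,e(J_\RR)\,d(J_\RR)}{\bar v(J)} .
\]
Here $\gamma$ runs over the $\RR$-elliptic semi-simple conjugacy classes in
$M(\QQ)$, and $\iota^M(\gamma)=[M_\gamma(\QQ):M_\gamma^0(\QQ)]$. The number
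$d(J_\RR)$ is the cardinality of $\ker(\coh^1(\RR,T)\to\coh^1(\RR,J))$, for an
elliptic maximal torus $T\subset J_\RR$. For any cuspidal $L$, let
$\mathcal L^L(F,\xi)$ be the right hand side of \eqref{eq:S} with $T^M$ in
place of $E^M$. Then \cite[Prop.~2.1, Thm.~6.1]{Ar} states that
\begin{equation}\label{eq:arthur}
\mathcal L^L(F,\xi)=\sum_\pi m_{\mathrm{disc}}(\pi)\,
\mathrm{ep}(\pi_\infty\otimes\xi)\,\Tr\pi^\infty(F).
\end{equation}
The sum is over the discrete automorphic representations such that
$\pi_\infty\otimes\xi$ is trivial on $A_L(\RR)^0$, and $\mathrm{ep}$ is the
Euler characteristic of relative Lie algebra cohomology. At a given level only
finitely many $\pi$ contribute.

\subsection{}
Let $L$ be of standard type, and put
\[
\mathscr Z(L)=\ker\big(\coh^1(\QQ,L)\to\coh^1(\A_f,L)\big).
\]
This is a finite set. For $L=\SO(W)$, it classifies the quadratic spaces that
are isometric to $W$ at all finite places. Each $z\in\mathscr Z(L)$ gives an
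inner form $L_z$, with an identification $L_z(\A_f)=L(\A_f)$ that is well
defined up to conjugation. Maximal tori of $L_z$ transfer to the quasi-split
group $L$ \cite[Cor.~2.2]{Ko82}. So every semi-simple element of $L_z(\QQ)$
determines a stable class in $L(\QQ)$, and $T^{L_z}(F,\Phi)$ makes sense.

\begin{lem}\label{lem:avg}
We have $E^L(F,\Phi)=\sum_{z\in\mathscr Z(L)}T^{L_z}(F,\Phi)$.
\end{lem}

\begin{proof}
Fix an $\RR$-elliptic $\gamma\in L(\QQ)$, and put $J=L_\gamma^0$. Twisting by
$y\in\coh^1(\QQ,J)$ produces a class $z\in\coh^1(\QQ,L)$, and a conjugacy class
$\gamma_y$ in $L_z(\QQ)$ with connected centralizer $J_y$. Every pair
$(z,\gamma')$ in the stable class of $\gamma$ arises in this way. It arises
$\bar\iota^L(\gamma)/\iota^{L_z}(\gamma')$ times, this being the size of the
corresponding fiber of $\coh^1(\QQ,J)\to\coh^1(\QQ,L_\gamma)$. We have
$z\in\mathscr Z(L)$ if and only if the localization $y_f$ of $y$ lies in
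\[
\mathfrak D=\ker\big(\coh^1(\A_f,J)\to\coh^1(\A_f,L)\big).
\]
Inner twisting changes neither $\tau$ nor $\bar v$. By the product formula,
$e(J_{y,\RR})$ is the product $e(y_f)$ of the Kottwitz signs at the finite
places. So the coefficient of $\Phi(\gamma)$ on the right hand side is
\[
\bar\iota^L(\gamma)^{-1}\bar v(J)^{-1}\sum_{y_f\in\mathfrak D}e(y_f)\,
O_{\gamma_{y_f}}(F)\sum_{y\mapsto y_f}\tau(J)\,d(J_{y,\RR}).
\]
Since $SO_\gamma(F)=\sum_{y_f\in\mathfrak D}e(y_f)O_{\gamma_{y_f}}(F)$, it
remains to show that the inner sum is $\tau(L)k(L)$.

Let $T\subset J_\RR$ be an elliptic maximal torus, and let $A(J)$ be the
torsion subgroup of $\pi_1(J)_\Gamma$. We use three standard facts.
\begin{itemize}
\item The map $\coh^1(\RR,T)\to\coh^1(\RR,J)$ is onto
\cite[Lem.~10.2]{Ko86}. By twisting, its fiber over $y_\infty$ has
$d(J_{y,\RR})$ elements.
\item A class in $\coh^1(\A,J)$ is global if and only if its image in $A(J)$
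is zero \cite[Prop.~2.6]{Ko86}. It then has $|\ker^1(\QQ,J)|$ preimages.
\item We have $\tau(J)=|A(J)|/|\ker^1(\QQ,J)|$ by \cite{Ko88}.
\end{itemize}
Hence the inner sum is $|A(J)|$ times the size of a fiber of the homomorphism
$\coh^1(\RR,T)\to A(J)$. This homomorphism is onto. Indeed, the linear factors
of $L$ contribute to neither group. On the orthogonal factors, complex
conjugation acts on $X_*(T)$ by $-1$, so the source is $X_*(T)/2X_*(T)$ and the
target is a quotient of it. The inner sum is therefore $|\coh^1(\RR,T)|$.

Finally, consider the surjection $\coh^1(\RR,T)\to A(L)$. The group $A(L)$ has
one factor $\ZZ/2\ZZ$ for each non-trivial orthogonal factor of $L$, whether it
is formed over $\QQ$ or over $\RR$. So the kernel is the image of
$\coh^1(\RR,T^{\mathrm{sc}})$, of order $k(L)$. As $L$ satisfies the Hasse
principle, $|A(L)|=\tau(L)$. Thus $|\coh^1(\RR,T)|=\tau(L)k(L)$.
\end{proof}

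\begin{prop}\label{prop:avg}
We have $S^L(F,\xi)=\sum_{z\in\mathscr Z(L)}\mathcal L^{L_z}(F,\xi)$.
\end{prop}

\begin{proof}
Each Levi subgroup of $L_z$ is conjugate to a twist $M_y$, where $M$ is a Levi
subgroup of $L$, unique up to conjugacy, and $y\in\coh^1(\QQ,M)$ maps to $z$.
By Witt cancellation, the map $\coh^1(\cdot,M)\to\coh^1(\cdot,L)$ is injective
over $\QQ$ and over each $\QQ_v$. So $y$ is unique and lies in
$\mathscr Z(M)$. The sum over $z$ and over the cuspidal Levi subgroups of $L_z$
is therefore a sum over cuspidal $M\subset L$ and over $y\in\mathscr Z(M)$.
Twisting by $y$ preserves $n^L_M$ and the constant term. It preserves
$\Phi^L_M(\cdot,\xi)$, since $\varepsilon(L)\Theta_\xi$ takes the same values
at corresponding elements of inner forms \cite[Thm.~6.3]{Sh}. Now apply Lemma
\ref{lem:avg} to each $M$.
\end{proof}

\subsection{}
By a \emph{normalized character} of $L$ we mean a function
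$\theta=\Tr\xi\cdot(\kappa\circ\det)$ on $L(\RR)$, where $\kappa$ is a
quasi-character of $(\RR^\times)^r$ such that $\xi\otimes(\kappa\circ\det)$ is
trivial on $A_L(\RR)^0$. We put
$\Phi^L_M(\cdot,\theta)=\Phi^L_M(\cdot,\xi)\cdot(\kappa\circ\det)$, and define
$S^L(F,\theta)$ by \eqref{eq:S}.

\begin{cor}\label{cor:spec}
On functions $F$ of a fixed level, $S^L(F,\theta)$ is a finite linear
combination of characters of irreducible unitary representations of $L(\A_f)$.
\end{cor}

\begin{proof}
Extend $\kappa$ to an idele class character $\kappa\kappa^\infty$. Then
$S^L(F,\theta)=S^L(F\cdot(\kappa^\infty\circ\det)^{-1},\xi)$. Apply Proposition
\ref{prop:avg} and \eqref{eq:arthur}. The twist of each $\pi$ by
$(\kappa\kappa^\infty\circ\det)^{-1}$ is a discrete automorphic representation
that is trivial on $A_L(\RR)^0$, and is therefore unitary.
\end{proof}

\subsection{}\label{p:HC}
We need only the general shape of Harish-Chandra's character formula. In this
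paragraph $\Lambda$ is the infinitesimal character of $\xi$. We define $\rho$
and $\Omega^M$ for $L$ as in \S\ref{p:groups}, relative to a parabolic subgroup
$P$ with Levi component $M$. Let $\WW_w$ be the representation of $M$ of highest
weight $w\Lambda-\rho$. Let $\nu_w\in(\fa_M/\fa_L)^*$ be the restriction of
$w\Lambda$ to $\fa_M$, minus its component in $\fa_L^*$. Grouping the terms of
the formula in \cite[\S4]{GKM} by cosets of the Weyl group of $M$, we get
\begin{equation}\label{eq:HC}
\Phi^L_M(\gamma,\xi)=\sum_{w\in\Omega^M}c_w(\gamma)\,\delta_P(\gamma)^{1/2}
\Tr(\gamma\mid\WW_w).
\end{equation}
The integers $c_w(\gamma)$ have the following properties, in which
$x=x(\gamma)\in\fa_M$.
\begin{enumerate}
\item[(a)] They depend on $\gamma$ only through the signs of the numbers
$\det_i\gamma$, $x_i$, and $x_i\pm x_j$. They do not change when $\Lambda$ is
replaced by $(2t+1)\Lambda$.
\item[(b)] There is $\epsilon>0$ such that $c_w(\gamma)\neq0$ implies
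$\langle\nu_w,x\rangle\leq-\epsilon|x|$, where $|x|$ is the Euclidean norm on
$\fa_M/\fa_L$.
\end{enumerate}
Indeed, on a given connected component of the torus, $c_w(\gamma)$ is either
zero or $\pm\bar c(x,\nu_w)$, with a sign depending only on $w$ and on the
chamber of $x$. Here $\bar c$ is the discrete series constant of a system of
real roots spanning $(\fa_M/\fa_L)^*$, for which $\nu_w$ is regular. By
\cite[\S3]{GKM}, the integer $\bar c(x,\nu)$ depends only on the chambers of
$x$ and $\nu$, and vanishes unless $\langle\nu,x\rangle\leq0$. The first
property gives (a). The second, applied to all $\nu$ in a small ball around
$\nu_w$, gives (b). When $x$ lies on a wall, we define $c_w(\gamma)$ by moving
$x$ slightly in a fixed generic direction. Then \eqref{eq:HC} and (b) persist
by continuity.

For a normalized character $\theta$ of $L$, the formula becomes
\begin{equation}\label{eq:HCn}
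\Phi^L_M(\cdot,\theta)=\sum_{w\in\Omega^M}u_w\theta_w,\qquad
u_w(\gamma)=c_w(\gamma)\,e^{\langle\nu_w,x(\gamma)\rangle},
\end{equation}
where the $\theta_w$ are normalized characters of $M$. By (a) and (b), each
$u_w$ is a bounded function of $\det\gamma$.

\section{Two properties of the elliptic sums}\label{s:ind}

\subsection{}\label{p:hom}
In this section $L$ is of standard type and of rank at most $m$, unramified at
$p$, and split at $q$. Both lemmas below are proved by induction on $\dim L$,
from the following consequence of \eqref{eq:S} and \eqref{eq:HCn}:
\begin{equation}\label{eq:ind}
E^L(F,\theta)=S^L(F,\theta)-\sum_{M\neq L}\sum_{w\in\Omega^M}
\pm(n^L_M)^{-1}E^M(F_M,u_w\theta_w).
\end{equation}

We call a function on $L(\A_f)$, or on a factor of it, \emph{homogeneous} if
each $|\det_i|$ is constant on its support. Every test function is a finite sum
of homogeneous ones, obtained by partitioning its support. If $F$ is
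homogeneous, the product formula shows that $x(\gamma)$ has the same value $x$
for all $\gamma$ contributing to $E^L(F,\cdot)$. On these elements, a function
$u$ of $\det\gamma$ depends only on the signs of the $\det_i\gamma$. Expanding
it in the characters $\sigma$ of $\{\pm1\}^r$, we get
\begin{equation}\label{eq:hom}
E^L(F,u\theta)=\sum_\sigma\hat u(x,\sigma)\,E^L(F,\sigma\theta),\qquad
|\hat u(x,\sigma)|\leq\sup|u| .
\end{equation}
Each $\sigma\theta$ is again a normalized character.

\subsection{}\label{p:norm}
The Satake parameters of unitary spherical representations are bounded. So we
may fix $R>1$ such that $|X_i^{\pm1}|\leq R$ on all of them, at both $p$ and
$q$, and for all our groups $L$. Let $\cH(L)$ be the spherical Hecke algebra of
$L(\QQ_p)\times L(\QQ_q)$. For $g=\sum_\nu g_\nu X^\nu\in\cH(L)$, put
\[
\|g\|=\sum_\nu|g_\nu|\,R^{|\nu_1|+|\nu_2|+\cdots}.
\]
Then $\|g_M\|=\|g\|$, and $|\Tr\pi(g)|\leq\|g\|$ for every irreducible unitary
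$\pi$.

\begin{lem}\label{lem:bound}
Fix $F\in C_c^\infty(L(\A_f^{p,q}))$ and a normalized character $\theta$. Then
\[
E^L(Fg,u\theta)=O\big(\|g\|\sup|u|\big),
\]
uniformly in $g\in\cH(L)$ and in the bounded function $u$ of $\det\gamma$.
\end{lem}

\begin{proof}
The homogeneous parts of $g$ are obtained by sorting its monomials according to
their degrees, at $p$ and at $q$, in each linear factor. Their norms add up to
$\|g\|$. So we may assume that $F$ and $g$ are homogeneous, and then by
\eqref{eq:hom} that $u=1$. In \eqref{eq:ind}, the term $S^L(Fg,\theta)$ is
$O(\|g\|)$ by Corollary \ref{cor:spec}. The other terms are $O(\|g\|)$ by
induction, since the $u_w$ are bounded.
\end{proof}

\subsection{}\label{p:height}
Take the standard representation of the $L$-group of one factor of $L$, or its
dual. For $a\in\ZZ$, let $\phi_a$ be the spherical function on $L(\QQ_p)$ whose
value at a Satake parameter $c$ is the trace of $c^a$ in this representation.
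We call $(\phi_a)$ a \emph{Frobenius family}. Its constant term along a
cuspidal Levi subgroup $M$ is a sum of Frobenius families on $M$. Each $\phi_a$
is homogeneous. On its support, $\det_i$ has valuation $\pm a$ if the chosen
factor is $\GL_{n_i}$, and valuation $0$ otherwise.

For $g\in L(\A_f^p)$ put $h(g)=\prod_v\max_\lambda|\lambda|_v^{\pm1}$, where
$\lambda$ runs over the eigenvalues of $g_v$ in the defining representations
of the factors of $L$. For $F\in C_c^\infty(L(\A_f^p))$, let $h(F)$ be the
maximum of $h$ on the support of $F$. Passing to a constant term or to a
homogeneous part does not increase $h(F)$.

\begin{lem}\label{lem:rec}
Let $F\in C_c^\infty(L(\A_f^p))$ and $h\geq1$ satisfy $h(F)\leq h$. Let
$\theta$ be a normalized character, and let $(\phi_a)$ be a Frobenius family.
Then $a\mapsto E^L(F\phi_a,\theta)$ is an exponential polynomial on
$\{a\mid p^a>h^4\}$.
\end{lem}

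\begin{proof}
By Corollary \ref{cor:spec}, $S^L(F\phi_a,\theta)$ is an exponential polynomial
on all of $\ZZ$. By \eqref{eq:ind}, it remains to treat
$E^M(F'\phi'_a,u_w\theta_w)$, where $M\neq L$, the function $F'$ is homogeneous
with $h(F')\leq h$, and $(\phi'_a)$ is a Frobenius family on $M$.

For the contributing elements we have $x(\gamma)=x^0+ay$, with $x^0$ and $y$
independent of $a$, and $|x_i^0|\leq\log h$ for all $i$. The vector $y$ is
either zero, or has a single non-zero coordinate, of absolute value at least
$\frac12\log p$. When $p^a>h^4$, that coordinate of $x(\gamma)$ exceeds
$\log h$ in absolute value. So the signs of all the $x_i$ and $x_i\pm x_j$ are
independent of $a$ in this range. By \S\ref{p:HC}(a), each
$\hat u_w(x,\sigma)$ is a constant times $e^{a\langle\nu_w,y\rangle}$. We
conclude by \eqref{eq:hom} and induction.
\end{proof}

\section{Stabilization}\label{s:stab}

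\subsection{}\label{p:test}
We recall what is needed about the functions
$f^H=f^{H,p,\infty}f^H_pf^H_\infty$ of \cite[\S7]{Ko90}. The elliptic
endoscopic groups of $G$ are products $H=H^+\times H^-$ of two quasi-split
special orthogonal groups, with $A_H=1$. As in \cite{Zhu}, we use the usual
embeddings ${}^LH\to{}^LG$, defined on the $L$-groups formed with the splitting
field of $H$. The standard representation of ${}^LG$ restricts to the sum of
those of ${}^LH^+$ and ${}^LH^-$, on which the endoscopic element $s$ acts by
$1$ and $-1$. By definition, $f^H=0$ unless $H$ is cuspidal and unramified at
$p$. Otherwise its components are as follows.
\begin{itemize}
\item The function $f^{H,p,\infty}$ is a Langlands--Shelstad transfer of $f^p$.
It is independent of $a$ and $\VV$. As the distributions \eqref{eq:ST} are
stable at each finite place, the choice of transfer does not matter.
\item The value of $f^H_p$ at a Satake parameter $c$ is $p^{an/2}$ times the
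trace of $sc^a$ in the standard representation; see \cite[\S9]{Ko90}. That is,
$f^H_p=p^{an/2}(\phi^+_a-\phi^-_a)$, where $(\phi_a^\pm)$ is the Frobenius
family of the factor $H^\pm$. We use this formula for all $a\in\ZZ$.
\item For the coefficients $\VV_t$ we have
$f^H_\infty=\sum_{\omega\in\Omega_H\backslash\Omega}\pm f_{\xi_{\omega,t}}$.
Here $\Omega_H$ is the Weyl group of $H$, and $\xi_{\omega,t}$ is the
representation of $H$ with infinitesimal character $\omega\Lambda_t$. The signs
depend only on $H$ and $\omega$. We shall not need their values.
\end{itemize}
If $H$ is ramified at a good prime, then every spherical function at that prime
transfers to zero \cite[Prop.~7.5]{Ko86}. So, for $f$ and for all the
$f\psi_b$, we need only consider the finitely many cuspidal $H$ that are
unramified at all good primes. They are of standard type, and they are split at
$q$ by the choice of $q$. By the fundamental lemma for the spherical Hecke
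algebra \cite{Ngo,Ha}, the function $\psi_b$ transfers to the function on
$H(\QQ_q)$ given by the same formula \eqref{eq:psi}. We may thus take
\begin{equation}\label{eq:transfer}
(f\psi_b)^{H,p,\infty}=F^H\psi_b,
\end{equation}
with $F^H\in C_c^\infty(H(\A_f^{p,q}))$ independent of $a$, $b$, and $t$.

Let $I_t(a,b)$ and $S_t(a,b)$ be the left and right hand sides of
\eqref{eq:main} for the coefficients $\VV_t$ and the function $f\psi_b$. By
\eqref{eq:ST}, there are constants $c_{H,\omega}$ such that
\begin{equation}\label{eq:St}
S_t(a,b)=\sum_{H,\omega}c_{H,\omega}\,S^H(F^Hf^H_p\psi_b,\xi_{\omega,t}).
\end{equation}
Expand this by \eqref{eq:S}, and let $B_t(a,b)$ be the sum of the terms with
$M\neq H$. Then $S_t-B_t$ is the right hand side of \eqref{eq:c}.

\begin{thm}[Kisin--Shin--Zhu {\cite[Thm.~1]{KSZ}}]\label{thm:KSZ}
For given coefficients, Hecke operator, and good prime, the identity
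\eqref{eq:c} holds for all sufficiently large $a$.\qed
\end{thm}

The central extensions of $H$ that appear in \cite{KSZ} can be dispensed with
here, since ${}^LH$ embeds in ${}^LG$. We assume no uniformity in the bound on
$a$, but deduce it.

\begin{cor}\label{cor:KSZ}
There is $h\geq1$ such that for all $t\geq0$, all $b\geq0$, and all $a$ with
$p^a>(hq^{mb})^4$, we have
\begin{equation}\label{eq:diff}
I_t(a,b)-S_t(a,b)=\partial_t(a,f\psi_b)-B_t(a,b).
\end{equation}
\end{cor}

\begin{proof}
The exponents of $\psi_b$ lie in the cube $|\nu_i|\leq mb$. As the Satake
transform is triangular, $\psi_b$ is supported on the double cosets of the
$\nu(q)$ with $\nu$ in this cube. Hence $h(F^H\psi_b)\leq hq^{mb}$ for a
suitable $h$. By Lemma \ref{lem:rec}, the right hand side of \eqref{eq:c} is an
exponential polynomial in $a$ on the stated range. So is the left hand side. By
Theorem \ref{thm:KSZ} they agree for large $a$, hence on the whole range. This
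is equivalent to \eqref{eq:diff}.
\end{proof}

\subsection{}\label{p:N}
Let $\VV^\vee$ be the contragredient of $\VV$, and put $f^\vee(g)=f(g^{-1})$.
Everything above applies to $(\VV^\vee,f^\vee)$, with the same primes $p$ and
$q$. Choose $C$ as in Proposition \ref{prop:geom} for both pairs. Fix an
integer $N$ with $p^N>\max(q^{4m},2C)$, and put $C_1=p^{nN/2}R^{N+m^2}$.

\begin{lem}\label{lem:decay}
There are numbers $r_t>0$ tending to $0$ such that, for each $t\geq0$ and each
$a_1\in\ZZ$, we have
\[
I_t(a_1+Nb,b)-S_t(a_1+Nb,b)=O(r_t^b)\qquad\text{as }b\to+\infty.
\]
\end{lem}

\begin{proof}
Put $a=a_1+Nb$. As $p^N>q^{4m}$, the identity \eqref{eq:diff} holds for large
$b$. As $p^N>2C$, Proposition \ref{prop:geom}(2) gives
\[
\partial_t(a,f\psi_b)=O\big((2^{-t}p^{nN}C)^b\big).
\]

By \eqref{eq:HCn}, $B_t(a,b)$ is a combination of finitely many sums
\[
E^M(F^H_Mg,u\theta),\qquad g=(f^H_p\psi_b)_M,\qquad
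u=c_w\,e^{(2t+1)\langle\nu_w,x\rangle}.
\]
Here $M\neq H$, the form $\nu_w$ is computed for $t=0$, and $\theta$ is a
normalized character depending on $t$. We have $\|g\|=O(C_1^b)$.

The group $M$ has a linear factor $\GL_{n_i}$. The exponents $1,\dots,m$ in
\eqref{eq:psi} are distinct and non-zero, so the degree of every monomial of
$\psi_b$ in this factor has absolute value between $b$ and $2mb$. Let $\gamma$
be a contributing element. Then the $q$-adic valuation of $\det_i\gamma$ has
absolute value between $b$ and $2mb$. Its $p$-adic valuation is $0$ or $\pm a$,
and the remaining primes contribute a bounded amount to
$\log|\det_i\gamma|$. Since $a\log p\geq4mb\log q-O(1)$, in either case we find
\[
|x(\gamma)|\geq\tfrac12b\log q-O(1).
\]
So we may replace $u$ by zero outside this region. By \S\ref{p:HC}(b), and
because $\fa_H=0$, we then have $\sup|u|=O(q^{-\epsilon tb})$. Lemma
\ref{lem:bound} gives $B_t(a,b)=O\big((q^{-\epsilon t}C_1)^b\big)$.
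\end{proof}

\begin{prop}\label{prop:large}
If $t$ is sufficiently large, then $I_t(a,0)=S_t(a,0)$ for all $a\in\ZZ$.
\end{prop}

\begin{proof}
Take $t$ so large that $r_t<C_1^{-1}$, both for $(\VV,f)$ and for
$(\VV^\vee,f^\vee)$. Fix $a_1\in\ZZ$. The functions
\[
I(b)=I_t(a_1+Nb,b),\qquad S(b)=S_t(a_1+Nb,b)
\]
are exponential polynomials on $\ZZ$. For $I$ this follows from
\eqref{eq:psi}, by decomposing $\icoh^*(\VV_t)$ into generalized eigenspaces.
For $S$ it follows from \eqref{eq:St} and Corollary \ref{cor:spec}. The same
corollary and \S\ref{p:norm} show that the roots of $S$ satisfy
$C_1^{-1}\leq|\beta|\leq C_1$.

By Lemma \ref{lem:decay}, the roots of $I-S$ satisfy $|\beta|\leq r_t$. Hence
the roots of $I$ satisfy $|\beta|\leq C_1$. The same holds for the function
$I^\vee$ formed from $(\VV^\vee,f^\vee,-a_1)$. Under Poincar\'e duality, the
adjoint of $\Frob_p$ is $p^n\Frob_p^{-1}$, and the adjoint of $f\psi_b$ is
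$f^\vee\psi_{-b}$. Therefore
\[
I(b)=p^{n(a_1+Nb)}\,I^\vee(-b),
\]
and the roots of $I$ satisfy $|\beta|\geq C_1^{-1}$. Any root of $I-S$ would
thus satisfy $C_1^{-1}\leq|\beta|\leq r_t$, which is impossible. So $I=S$ on
$\ZZ$, and we evaluate at $b=0$.
\end{proof}

\begin{cor}\label{cor:main}
The identity \eqref{eq:main} holds for all $a\geq1$.
\end{cor}

\begin{proof}
Fix $a$ so large that $p^a>h^4$ and that Proposition \ref{prop:geom}(1)
applies. By Corollary \ref{cor:KSZ}, for all $t\geq0$ we have
\[
I_t(a,0)-S_t(a,0)=\partial_t(a,f)-B_t(a,0).
\]
The first term on the right is an exponential polynomial on $t\geq0$. The
second is a finite combination of values $\Phi^H_M(\gamma,\xi_{\omega,t})$, in
which neither the elements $\gamma$ nor the coefficients depend on $t$. By
\eqref{eq:HC}, \S\ref{p:HC}(a), and Lemma \ref{lem:weyl}, it too is an
exponential polynomial on $t\geq0$. The left hand side vanishes for large $t$
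by Proposition \ref{prop:large}. It therefore vanishes at $t=0$.

Thus \eqref{eq:main} holds for all large $a$. Both of its sides are exponential
polynomials in $a\in\ZZ$, the right hand side by Corollary \ref{cor:spec}. So
it holds for all $a$.
\end{proof}

\begin{rem}
In \cite{Zhu}, the function $f$ is $\QQ$-valued, and $\VV$ is defined over a
number field $\mathbb E$ embedded in both $\overline\QQ_\ell$ and $\CC$. Our
proof applies to every $\mathbb E$-linear field isomorphism
$\overline\QQ_\ell\cong\CC$, and the right hand side of \eqref{eq:main} does
not depend on this choice. Hence both sides lie in $\mathbb E$, as asserted
there.
\end{rem}

\end{document}
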